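# A short proof of Fried's theorem on Hurwitz spaces of 3-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fried proved that the spin lifting invariant classifies the components of the inner and absolute Hurwitz spaces of 3-cycle covers of the sphere. We give a short, self-contained proof. Splitting one 3-cycle into two through a new point defines a surjection from braid orbits in degree $n-1$ to braid orbits in degree $n$. This reduces the theorem to a direct argument on four and five points.

## 1. Introduction

### The theorem

Permutations act on the right, and $x^y=y^{-1}xy$. Let $N(n,r)$ be the set of $r$-tuples of 3-cycles that generate $A_n$ and have product 1. The braid group acts through the mutually inverse *moves*
$$R_i:(x,y)\mapsto (y,x^y),\qquad L_i:(x,y)\mapsto (y^{x^{-1}},x)$$
on positions $i,i+1$.

The Hurwitz spaces $\mathcal H^{\rm in}$ and $\mathcal H^{\rm abs}$ are the coverings of the space of $r$-point subsets of $\mathbb P^1(\mathbb C)$ given by this action on $N(n,r)/A_n$ and $N(n,r)/S_n$ respectively [FV]. Their components therefore correspond to braid orbits.

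Each 3-cycle $g$ has a unique lift $\hat g$ of order 3 in the spin double cover of $A_n$. The lifting invariant, or *sign*, of a tuple with product 1 is
$$s(g_1,\dots,g_r)=\hat g_1\cdots\hat g_r\in\{\pm1\}.$$

**Theorem** (Fried [F, Theorems 1.2 and 1.3]). *Let $n\ge5$ and $r\ge n-1$.*

1. *Two elements of $N(n,r)$ lie in the same braid orbit if and only if they have the same sign.*
2. *For $r=n-1$, exactly one sign occurs, namely $(-1)^{n-1}$. For $r\ge n$, both occur.*
3. *Each of $\mathcal H^{\rm in}$ and $\mathcal H^{\rm abs}$ has exactly one component for each sign that occurs. Each inner component maps with degree 2 onto the absolute component of the same sign.*

Fried's companion result for $n=4$ is also proved here, as Lemma 5.

### Previous results

Serre [S] computed the sign in genus zero, which is the case $r=n-1$. Liu and Osserman [LO] proved connectedness of absolute genus-zero pure-cycle Hurwitz spaces, which covers the absolute statement for $r=n-1$. The Conway–Parker method (see [FV, Appendix] and [W]) classifies orbits when $r$ is sufficiently large for the given group.

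The only proof for all $n$ and $r$ that I know is Fried's. My account of the literature is from memory. His proof is a double induction towards eight families of normal forms. It uses a shift-incidence computation for $A_4$, orbit computations for four Nielsen classes of $A_5$ taken from [BF], the genus-zero sign formula, and a case analysis of juxtaposed normal forms.

### What is new

The new ingredients are two facts about the substitution
$$(a\,b\,c)\ \longmapsto\ (a\,b\,p),\ (a\,p\,c),$$
where $p$ is a new point.

* Starting in degree at least 4, the resulting braid orbit does not depend on which entry is replaced (Lemma 3).
* Every orbit in degree at least 5 arises in this way (Lemma 4).

They give a single induction on $n$ that treats all genera, both signs, and the inner and absolute cases together. No general normal forms or imported orbit computations are needed. Apart from rotations and conjugations, each explicit braid computation takes at most four moves.

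Merging two entries and later re-expanding them is a device used in [F]. Minimizing the number of entries that move a point is in the spirit of the classical Clebsch–Hurwitz argument for transpositions, and of Fried's Coalescing Lemma. Lemma 1 is standard, and Lemma 2 is known from [S] and [F]. Both are proved below.

## 2. Words

A *word* is a finite sequence of 3-cycles, called its *letters*. Juxtaposition of letters or words means concatenation. We write $\pi(w)$ for the product of $w$, $\langle w\rangle$ for the group its letters generate, and $\bar g$ for $g^{-1}$.

Write $w\sim w'$ if the words are related by moves. This relation preserves $\pi(w)$ and $\langle w\rangle$, and is compatible with concatenation and with relabelling points. Repeated moves give
$$uv\ \sim\ v\,u^{\pi(v)},\qquad uv\ \sim\ v^{\pi(u)^{-1}}u. \tag{1}$$

The *support* of $w$ is the set of points moved by some letter. Call $w$ *closed* if $\pi(w)=1$, and *connected* if $\langle w\rangle$ is transitive on the support.

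A connected word generates the alternating group of its support. To see this, adjoin the letters one at a time, each meeting the support $Y$ of the earlier ones. A letter with one new point generates, together with $\mathrm{Alt}(Y)$, the next alternating group, by the orbit–stabilizer theorem. A letter $(c\,p\,q)$ with two new points $p,q$ conjugates $(a\,b\,c)\in\mathrm{Alt}(Y)$ to $(a\,b\,p)$, so the first case applies twice.

Thus $N(n,r)$ consists of the closed connected words of length $r$ with support $\{1,\dots,n\}$.

**Lemma 1.** *Let $u$ be closed and let $v$ be any word.*

* (a) *$uv\sim vu$, and $u$ is equivalent to each of its cyclic rotations.*
* (b) *$uv\sim u^\gamma v$ for all $\gamma\in\langle v\rangle$.*
* (c) *$u\sim u^\gamma$ for all $\gamma\in\langle u\rangle$.*

*Proof.* (a) The first claim follows from (1). If $u=xu'$ with $x$ a letter, then $\pi(u')=\bar x$, so (1) gives $xu'\sim u'x$.

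(b) It suffices to treat a letter $\gamma=x$ of $v$. By (a), slide $u$ to just before $x$. Apply $ux\sim xu^x$, and slide $u^x$ back.

(c) It suffices to treat a letter $\gamma=x$ of $u$. Rotate $u$ to $u'x$. Then $u\sim u'x\sim(xu')^x\sim u^x$. ∎

A *block* is a *pair* $g\bar g$ or a *triple* $ggg$. The letters of a word on three points commute, so moves rearrange them freely. Hence a closed word on three points is equivalent to a concatenation of blocks.

## 3. Expansion

For $g=(a\,b\,c)$ and a fourth point $p$, define the two-letter word
$$E_p(g)=(a\,b\,p)(a\,p\,c).$$
Its product is $g$. The three ways of writing $g$ give three *forms* of $E_p(g)$. They are equivalent, since $R_1$ takes the displayed form to $(c\,a\,p)(c\,p\,b)$.

If $p$ is outside the support of $w$, a *$p$-expansion* of $w$ is obtained by replacing one letter $g$ with a form of $E_p(g)$. This preserves the product and adds $p$ to one orbit. In particular, the expansion is connected if and only if $w$ is.

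**Lemma 2.** *The sign of a closed word is invariant under moves and relabelling. Blocks have sign $+1$, and expansion reverses the sign.*

*Proof.* Uniqueness of the lifts of order 3 gives $\widehat{x^y}=\hat y^{-1}\hat x\hat y$ and $\widehat{g^{-1}}=\hat g^{-1}$. The claims about moves and blocks follow.

Realize the spin group in the Clifford algebra with anticommuting generators $e_i$ satisfying $e_i^2=1$. Relabelling induces an algebra automorphism that respects the lifts and fixes $\pm1$, so it preserves the sign.

Fix $a$, and for $i\ne a$ put $\nu_i=(e_a-e_i)/\sqrt2$, so that $\nu_i^2=1$. The element $\zeta=-\nu_b\nu_c$ lifts $(a\,b\,c)$, the product of the reflections $(a\,b)$ and $(a\,c)$. It satisfies $\zeta+\zeta^{-1}=-1$, so it is the lift of order 3. Therefore
$$\widehat{(a\,b\,p)}\;\widehat{(a\,p\,c)}=\nu_b\nu_p\nu_p\nu_c=-\widehat{(a\,b\,c)}.\qquad∎$$

**Lemma 3.** *Let $w\sim w'$ be connected words whose support has at least four points and omits $p$. Then all $p$-expansions of $w$ and $w'$ are equivalent.*

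*Proof.* Write $E=E_p$. For letters $g,h$ fixing $p$, (1) gives
$$E(g)\,h\sim h\,E(g^h),\qquad g\,E(h)\sim E(h)\,g^h. \tag{2}$$
So an expanded letter can be carried along through any sequence of moves. It remains to compare the expansions of one word $w$ at two different letters.

Call two letters *linked* if their supports meet but are not equal. Since $w$ is connected and its letters do not all have the same support, any two letters are joined by a chain of linked letters. We may therefore assume that the two letters $g,h$ are linked, with $g$ before $h$. Moving $h$ to the left by $R$-moves, we may also assume that they are adjacent. By (2), it now suffices to prove
$$E(g)\,h\sim E(h)\,g^h.$$

As the letters are linked, $g$ sends some common point $c$ to a point $a$ fixed by $h$. Write $g=(a\,b\,c)$ and $h=(c\,d\,e)$, where $b$ may equal $d$ or $e$. Put $z=(d\,e\,p)$, so that $E(h)=z\,(d\,p\,c)$. Then
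$$E(g)\,h=(a\,b\,p)(a\,p\,c)(c\,d\,e)\xrightarrow{L_2}(a\,b\,p)\,z\,(a\,p\,c)\xrightarrow{R_1}z\,(a\ b^z\ d)(a\,p\,c).$$

If $b\ne e$, the middle letter is $g^h$, and it fixes $p$ and $c$. Then $L_2$ gives $z\,(d\,p\,c)\,g^h$, as required.

If $b=e$, then $g^h=(a\,c\,d)$, and we continue with
$$z\,(a\,p\,d)(a\,p\,c)\xrightarrow{L_2}z\,(a\,c\,d)(a\,p\,d)\xrightarrow{L_2}z\,(d\,p\,c)(a\,c\,d)=E(h)\,g^h.\qquad∎$$

## 4. Contraction

Call a word *contractible at $p$* if it is equivalent to a $p$-expansion of some word. Call it *contractible* if this holds for some $p$.

We need two examples. Put $t=(1\,2\,3)$ and $k=(3\,5\,4)$. Applying $L_1$ twice takes $tk$ to $(3\,1\,4)(4\,2\,5)$. Hence
$$t\,k\,\bar k\ \sim\ (3\,1\,4)(4\,2\,5)(4\,5\,3). \tag{3}$$
The right side is a 5-expansion of $(3\,1\,4)(4\,2\,3)$, which is a form of $E_4(t)$. Similarly,
$$
\begin{aligned}
t\,k\,k\,k\ \sim\ (3\,1\,4)(4\,2\,5)\,k\,k&\xrightarrow{R_2}(3\,1\,4)\,k\,(3\,2\,4)\,k\\
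&\xrightarrow{R_2}(3\,1\,4)(3\,2\,4)(3\,2\,5)(3\,5\,4),
\end{aligned}\tag{4}
$$
which is a 5-expansion of $(3\,1\,4)(3\,2\,4)(3\,2\,4)$.

**Lemma 4.**

* (a) *If a closed word $v$ is contractible at $p$, it is contractible at every point of the $\langle v\rangle$-orbit of $p$. Moreover, $Bv$ is contractible for every block $B$.*
* (b) *Every closed word is contractible or equivalent to a concatenation of blocks.*
* (c) *For $n\ge5$, every word in $N(n,r)$ is equivalent to an $n$-expansion of a word in $N(n-1,r-1)$.*

*Proof.* (a) The first claim follows from Lemma 1(c). The orbit has at least four points, so one of them lies outside the support of $B$. The word $Bv$ is contractible at that point.

(b) By (a) and induction on length, it suffices to show that a nonempty closed word $w$ is contractible or equivalent to a word beginning with a block.

Fix $p$ in the support of $w$, and choose an equivalent word with the fewest letters moving $p$. Bring those letters to the front by $L$-moves. They are conjugated only by letters fixing $p$, so their number is unchanged. We obtain $w\sim uv$, where every letter of $u$ moves $p$ and no letter of $v$ does. The word $u$ is nonempty, and $\pi(u)$ fixes $p$.

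Let $x=(a\,b\,p)$ and $y=(c\,p\,d)$ be consecutive letters of $u$. By minimality, both $x^y$ and $y^{x^{-1}}$ move $p$. These conditions say that $c\in\{a,b\}$ and $a\in\{c,d\}$. So either $(c,d)=(b,a)$ or $c=a$. In other words,
$$x=y\qquad\text{or}\qquad p^x=p^{y^{-1}}. \tag{5}$$
In the second case, either $d=b$ and $y=\bar x$, or $xy=E_p(g)$ with $g=(a\,b\,d)$.

Suppose that consecutive letters of $u$ are always equal or inverse. Then $u$ is a word on three points. Its product fixes $p$, so it is closed, and we can split off a block.

Otherwise $u$ contains consecutive letters $xy=E_p(g)$. We claim that these are all of $u$. Replacing $xy$ by any of the three forms of $E_p(g)$ preserves minimality, so (5) continues to hold for all consecutive letters. The three forms have three different values of $p^y$. If a letter $z$ of $u$ followed $y$, then $y=z$ would hold for at most one form, and $p^y=p^{z^{-1}}$ for at most one form. Some form would therefore violate (5). The three forms also have different values of $p^{x^{-1}}$, so for the same reason no letter precedes $x$.

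Thus $w\sim E_p(g)\,v$, which is contractible.

(c) By (a), it suffices to show that the word is contractible at some point. By (b), we may assume that it is a concatenation of blocks. These can be reordered freely by Lemma 1(a).

We first arrange that two blocks share exactly one point. By connectedness, there are blocks $B_1,B_2$ whose supports meet but differ. Suppose they share two points, and let $Y$ be the four-point union of their supports. Since $n\ge5$, some block $B_3$ meets $Y$ in one or two points. By Lemma 1(c), we may conjugate $B_1B_2$ by any element of $\mathrm{Alt}(Y)$. This moves the support of $B_1$ to any chosen 3-subset of $Y$, and we choose one meeting the support of $B_3$ in exactly one point.

Now take two blocks $B,B'$ sharing exactly one point. Name the points so that $B$ ends with $t$ and $B'$ is $k\bar k$ or $kkk$. By (3) or (4), $BB'$ is contractible. By (a), it remains contractible as the other blocks are added. ∎

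## 5. Four and five points

The 3-cycles of $A_4$ form two conjugacy classes: $C_+$, containing $t=(1\,2\,3)$, and $C_-$, containing $\bar t$ and $f=(1\,2\,4)$. Each class has exactly one element on each 3-subset. The group $A_4$ is transitive on ordered pairs of distinct 3-subsets. Both letters of $E_4(t)$ lie in $C_-$, and both letters of $E_4(\bar t)$ lie in $C_+$.

A word in $A_4$ has *type* $(i,j)$ if it has $i$ letters in $C_+$ and $j$ in $C_-$. Moves preserve the type. Mapping to the quotient $\mathbb Z/3$ of $A_4$ shows that closed words have $i\equiv j\pmod 3$. Let $W(i,j)$ denote $i$ copies of $t$ followed by $j$ copies of $\bar t$.

**Lemma 5.** *Words in $N(4,r)$ with the same type and sign are equivalent. A type $(i,j)$ with $i+j=r$ and $i\equiv j\pmod3$ occurs with sign $-1$ exactly when $r\ge3$, and with sign $+1$ exactly when $r\ge4$.*

*Proof.* By Lemmas 2 and 4(b), a closed word in $A_4$, connected or not, is equivalent to

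* a concatenation of blocks, if its sign is $+1$;
* an expansion of a closed word on three points, if its sign is $-1$.

*Existence.* Sign $-1$ thus requires $r\ge3$. In $N(4,r)$, sign $+1$ requires at least two blocks, so $r\ge4$. Conversely, an odd relabelling interchanges $i$ and $j$, so assume $i\ge j$. For sign $-1$, take $E_4(\bar t)\,W(i-2,j)$. For sign $+1$, take $f\bar f\,W(i-1,j-1)$ if $j>0$, and $\bar f\bar f\bar f\,W(i-3,0)$ if $j=0$.

Now let $w\in N(4,r)$ have any type $(i,j)$.

*Uniqueness for sign $-1$.* By Lemma 4(a), $w$ is contractible at 4. After rotating and rearranging, it becomes
$$E_4(t)\,W(i,j-2)\qquad\text{or}\qquad E_4(\bar t)\,W(i-2,j).$$
Both are possible only if $i,j\ge2$. In that case it suffices to prove $E_4(t)\,t\,t\sim E_4(\bar t)\,\bar t\,\bar t$. We have
$$E_4(t)\,t\,t=f\,(1\,4\,3)\,t\,t\xrightarrow{R_2}f\,t\,f\,t\xrightarrow{R_2}f\,f\,(2\,4\,3)\,t=f\,f\,E_3(f).$$
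Conjugating by $(1\,2)(3\,4)$ and rotating, as Lemma 1 permits, gives $E_4(\bar t)\,\bar t\,\bar t$.

*Uniqueness for sign $+1$.* Take $w$ to be a concatenation of blocks. We first show that, if $i,j>0$, one block may be taken to be a pair.

If there is no pair, there are triples $ggg$ and $hhh$ with $g\in C_+$ and $h\in C_-$. Either $h=\bar g$, or we may conjugate $w$ in $A_4$ so that $g=t$ and $h=f$. In the latter case,
$$t\,t\,t\,f\,f\,f\ \sim\ t\,t\,f\,f\,f\,t\xrightarrow{R_2,\,R_5}t\,f\,(2\,4\,3)\,f\,t\,(2\,3\,4).$$
In both cases we have two mutually inverse letters. Bring them unchanged to the front by $R$-moves. The rest is closed of sign $+1$, so it is again equivalent to a concatenation of blocks.

Thus $w\sim B_1\cdots B_m$, where $B_1$ is a pair if $i,j>0$. If $i=0$ or $j=0$, then $B_1$ is necessarily a triple from the only class present. Reorder the other blocks so that $B_2$ has a different support from $B_1$. Conjugate $w$ so that $B_1$ has support $\{1,2,4\}$ and $B_2$ has support $\{1,2,3\}$.

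Since $\langle B_1B_2\rangle=A_4$, Lemma 1(b) lets us conjugate each remaining block onto $\{1,2,3\}$. Hence $w\sim B_1W(i',j')$, where $B_1$ is $f\bar f$, $fff$ or $\bar f\bar f\bar f$. The type of $w$ determines $B_1$, and then $i'$ and $j'$. ∎

One expansion erases the dependence on the type.

**Lemma 6.** *Words in $N(4,r)$ with the same sign have equivalent 5-expansions.*

*Proof.* Fix a sign occurring in $N(4,r)$. By Lemmas 3 and 5, the class of the expansion depends only on the type. The possible types form a progression with step $(3,-3)$. So it suffices to compare one word of type $(i+3,j)$ with one of type $(i,j+3)$, where $i,j\geq 0$, $i+j=r-3$ and $i\equiv j\pmod3$. Put $W=W(i,j)$, a closed word.

For sign $-1$, take
$$E_4(\bar t)\,t\,W\qquad\text{and}\qquad E_4(t)\,\bar t\,W.$$
By (3) and its relabelling by $(1\,2)$, both have a 5-expansion equivalent to $t\,\bar t\,k\,\bar k\,W$.

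For sign $+1$, we have $r\ge4$, so $W$ is nonempty. Take
$$\bar f\bar f\bar f\,W\qquad\text{and}\qquad fff\,W.$$
Let $W'$ be a 5-expansion of $W$. Then $\langle W'\rangle=\mathrm{Alt}\{1,2,3,5\}$ contains the permutation $(1\,2)(3\,5)$, which conjugates $f$ to $\bar f$. Lemma 1(b) gives $fff\,W'\sim\bar f\bar f\bar f\,W'$. ∎

## 6. Proof of the theorem

**Part 1.** Equivalent words have the same sign by Lemma 2. Conversely, let $w,w'\in N(n,r)$ have the same sign. By Lemma 4(c), they are equivalent to $n$-expansions of words $v,v'\in N(n-1,r-1)$. These have the same sign by Lemma 2. If $n=5$, Lemma 6 gives $w\sim w'$. If $n>5$, induction on $n$ gives $v\sim v'$, and Lemma 3 gives $w\sim w'$.

**Part 2.** By Lemmas 2 and 4(c), the signs occurring in $N(n,r)$ are exactly the negatives of those occurring in $N(n-1,r-1)$. They are therefore $(-1)^{n-4}$ times those occurring in $N(4,r-n+4)$. Every length at least 3 admits a type with $i\equiv j\pmod 3$. So by Lemma 5, the latter set of signs is $\{-1\}$ for $r=n-1$, and $\{\pm1\}$ for $r\ge n$.

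**Part 3.** Conjugation by $S_n$ preserves the sign. By Part 1, it therefore preserves each braid orbit $O\subseteq N(n,r)$. Hence the braid orbits on $N(n,r)/A_n$ and $N(n,r)/S_n$ are exactly the sets $O/A_n$ and $O/S_n$, one for each sign that occurs.

Finally, $S_n$ acts freely on $O$, because $A_n$ has trivial centralizer in $S_n$. So $O/A_n\to O/S_n$ is two-to-one, and the corresponding map of components has degree 2. ∎

## References

These are cited for credit and for the definition of the Hurwitz spaces. No braid-orbit result from them is used.

* **[BF]** P. Bailey and M. D. Fried, *Hurwitz monodromy, spin separation and higher levels of a modular tower*, Proc. Sympos. Pure Math. 70 (2002).
* **[F]** M. D. Fried, *Alternating groups and moduli space lifting invariants*, arXiv (November 2006); Israel J. Math. 179 (2010).
* **[FV]** M. D. Fried and H. Völklein, *The inverse Galois problem and rational points on moduli spaces*, Math. Ann. 290 (1991).
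* **[LO]** F. Liu and B. Osserman, *The irreducibility of certain pure-cycle Hurwitz spaces*, Amer. J. Math. 130 (2008).
* **[S]** J.-P. Serre, *Relèvements dans $\tilde A_n$*, C. R. Acad. Sci. Paris Sér. I 311 (1990).
* **[W]** M. M. Wood, *An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland*, Res. Math. Sci. 8 (2021).
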